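# Coherence threshold for geometric Turing patterns in complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a network with a latent geometry, the Turing instability can produce stripes in the hidden space. Their wavelength has been estimated from the annealed Laplacian, which cannot tell how many stripes survive the disorder of a single sparse network. Here we treat the quenched $\mathbb S^1/\mathbb H^2$ model rigorously, at fixed average degree, for $1<\beta<2$ and for hidden degrees that are homogeneous or follow a power law with $\gamma>2\beta+1$. We prove that the $n$th pair of Laplacian eigenvectors is close to a pair of plane waves for every $n$ up to $N^{(2-\beta)/(3-\beta)-\delta}$, for any $\delta>0$, and we obtain their dispersion relation. We also show that the mean weight scattered into the next wavenumber is $n^{3-\beta}/N^{2-\beta}$, up to a factor $N^{o(1)}$. Hence $(2-\beta)/(3-\beta)$ is the exact exponent up to which the eigenvectors are plane waves with polynomial accuracy.

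## I. Introduction

Turing showed that two reacting species with different diffusivities can break the symmetry of a uniform medium [1]. In a continuous medium, the instability selects a wavelength. On a network it selects eigenvectors of the Laplacian matrix, and Nakao and Mikhailov found that on scale-free random graphs the resulting patterns are organized by degree [2].

Van der Kolk, García-Pérez, Kouvaris, Serrano and Boguñá [3] discovered that wavelengths reappear when the network has an underlying metric space. For the $\mathbb S^1/\mathbb H^2$ model [4], they derived a dispersion relation by replacing each link with its probability. Their simulations show that low eigenvectors are periodic and that disorder destroys periodicity higher in the spectrum. The annealed approximation discards the randomness of the links, so it cannot locate this change.

The rigorous literature does not locate it either. Turing bifurcations have been established on random graphs of diverging degree [5]. For sparse spatial graphs, spectral gaps and mixing times have been estimated [6,7], and the random walk on long-range percolation clusters is known to have a stable scaling limit [7]. Polynomial homogenization rates are available for random conductances that decay as a power of the distance [8], and localization in the $\mathbb S^1$ model has been studied numerically [9]. To our knowledge, none of these works resolves individual eigenvectors of a sparse network when their index grows with its size.

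In this paper we resolve them, up to the optimal power of the size. The mechanism is a competition between disorder and level spacing, like the one Bouchbinder and Lerner described for phonon bands [10]. The proof uses variance estimates in the spirit of Ref. [11], the resistance method of Ref. [12], and a Feshbach reduction [13]. The main difficulty is that the spacing is far smaller than the error with which we know each eigenvalue. We overcome it with an exact identity for the difference between neighboring modes.

## II. Background

### A. Activation-inhibition dynamics and the Laplacian matrix

Let $a_{ij}$ be the adjacency matrix, $k_i$ the degrees, and $L_{ij}=k_i\delta_{ij}-a_{ij}$. We write $\langle f,h\rangle=\sum_i\bar f_ih_i$ and

$$\mathcal E(f)=\langle f,Lf\rangle=\sum_{i<j}a_{ij}|f_i-f_j|^2 .$$

Suppose that an activator and an inhibitor react on the nodes and diffuse through $L$. The linearized dynamics decouples along the eigenvectors of $L$, and an eigenvector grows exactly when its eigenvalue lies in a window $(\Lambda_-,\Lambda_+)$ [2,3]. The ratio of the two diffusion coefficients sets $\Lambda_+/\Lambda_-$, which opens continuously from 1 at the onset of the instability. Their common scale sets the position of the window. The patterns that can be selected are therefore the eigenvectors of $L$.

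### B. The $\mathbb S^1/\mathbb H^2$ model

Each of $N$ nodes receives, independently, a uniform position $x_i$ on a circle of length $N$ and a hidden degree $\kappa_i\ge\kappa_0>0$. Links are then drawn independently with probability

$$p_{ij}=\frac{1}{1+\left[\frac{|x_i-x_j|}{\mu\kappa_i\kappa_j}\right]^\beta}=\frac{w_iw_j}{w_iw_j+|x_i-x_j|^\beta},\qquad w_i=\mu^{\beta/2}\kappa_i^\beta, \tag{1}$$

where $|\cdot|$ is the distance on the circle. The parameters $\mu,\beta$ and the law of $\kappa$ do not depend on $N$, so the average degree $\langle k\rangle$ stays finite. We make three assumptions.

1. The network is in the small-world regime $1<\beta<2$.
2. The hidden degree has a finite moment of some order larger than $2\beta$. This covers the homogeneous ensemble and power laws with $\gamma>2\beta+1$.
3. The model is supercritical: on the infinite line, with Poisson nodes of some density $\lambda<1$, it has an infinite cluster. This holds for all large enough $\langle k\rangle$ [14].

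Let $\mathcal C$ be the union of the components with at least $\sqrt N$ nodes, and let $\vartheta=\mathbb P(1\in\mathcal C)$. The Laplacian on $\mathcal C$ has eigenvalues $0=\Lambda_1\le\Lambda_2\le\cdots$ and real orthonormal eigenvectors $\psi_j$. Plane waves are denoted by $e_m(x)=e^{2\pi\mathrm imx/N}$ and are evaluated at the positions of the nodes. We set $\alpha=\beta-1\in(0,1)$.

We write $X\lesssim Y$ for $X\le CY$, and $X\prec Y$ for $X\le(\ln N)^CY$. Constants never depend on $N$ or on the mode, and $N$ is large.

Appendix A defines a class of *typical* networks, whose complement has probability smaller than every power of $N$. In a typical network $\mathcal C$ is connected and $|\mathcal C|\succ N$. By Hölder's inequality and assumption 2, atypical networks are negligible in the average of any quantity bounded by a power of $N$ times $\sum_iw_i^2$. We use this without further mention.

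## III. Eigenvectors of the quenched Laplacian

### A. Dispersion relation and coherence threshold

Define

$$\bar\Lambda_m=\int_{-N/2}^{N/2}\frac{1-\cos(2\pi mz/N)}{|z|^\beta}\,dz,\qquad \Omega_m=c_N\bar\Lambda_m, \tag{2}$$

with

$$c_N=\frac1\vartheta\,\mathbb E\left[\frac{ww'\,\mathbf 1_{\mathcal C}\mathbf 1'_{\mathcal C}}{1+g^*+g^{*\prime}}\right]. \tag{3}$$

Here $g_i^*$ is the diagonal entry of the pseudoinverse of the Laplacian on $\mathcal C$. The unprimed variables belong to node 1, and the primed ones are an independent copy. We show in Appendices A and C that $1\prec c_N\lesssim1$ and that

$$\bar\Lambda_{m+1}-\bar\Lambda_m\asymp N^{-\alpha}(m+1)^{\alpha-1}\qquad(m\ge0). \tag{4}$$

For the $n$th pair of eigenvectors, we measure the distance from plane waves and the leakage into the next wavenumber by

$$\mathcal D_n=\sum_{j=2n}^{2n+1}\operatorname{dist}\big(\psi_j,\operatorname{span}\{e_n,e_{-n}\}\big)^2,\qquad \mathcal L_n=\frac1N\sum_{j=2n}^{2n+1}|\langle e_{n+1},\psi_j\rangle|^2 .$$

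Both are computed on $\mathcal C$, and are set to zero if $|\mathcal C|\le2n$.

**Theorem.** *Let $\chi=(2-\beta)/(3-\beta)$ and $\delta>0$. There is $c>0$ such that the following holds uniformly in $1\le n\le N^{\chi-\delta}$.*

*(a) There is a nonrandom $E_n=\Omega_n[1+O(N^{-c})]$ such that, with probability at least $1-N^{-c}$, both $\Lambda_{2n}$ and $\Lambda_{2n+1}$ lie within $N^{-c}E_n/n$ of $E_n$, and no other eigenvalue lies within $cE_n/n$ of it.*

*(b) $\mathbb E\,\mathcal D_n\le N^{-c}$.*

*(c) $\mathbb E\,\mathcal L_n=N^{o(1)}\,n^{3-\beta}/N^{2-\beta}$.*

For the dynamics, choose the diffusion coefficients so that $\Lambda_\pm=E_n(1\pm c/2n)$. This choice does not depend on the realization. With probability tending to one, exactly two modes are then unstable on $\mathcal C$. Every combination of them is a sinusoid with $n$ stripes, up to a vanishing relative error.

The theorem also confirms the exponent $\Lambda\sim\omega^{\beta-1}$ found in Ref. [3], up to logarithmic factors, but it corrects the prefactor. In the homogeneous ensemble the annealed prefactor is $w^2$. Equation (3) gives $c_N\le\vartheta w^2$, and $\vartheta$ stays away from 1 because of isolated nodes. The denominator in Eq. (3) places each long link in series with the resistances at its two ends. A local renormalization of this kind also underlies the scaling limit of Crawford and Sly [7].

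We will use the scales

$$\ell=\frac Nn,\qquad s=(N\ell^{-\alpha})^{-1/2},\qquad \varepsilon=ns=\left(\frac{n^{3-\beta}}{N^{2-\beta}}\right)^{1/2}\le N^{-\delta/2}. \tag{5}$$

They explain the value of $\chi$. A wave of length $\ell$ draws its energy from about $N\ell^{-\alpha}$ long links, so the relative strength of the disorder is $s$. The relative level spacing is $1/n$, and $\varepsilon$ is the ratio of the two. We now turn this picture into a proof.

### B. Reduction to an effective matrix

Fix $\nu>0$, small in terms of $\beta$ and $\delta$, and an integer $K>13/(\nu\alpha)$. Put $M=\lceil nN^\nu\rceil$ and $\eta_j=j\Omega_n$ for $j=1,\dots,K$. Each $\eta_j$ equals $\ell^{-\alpha}$ up to logarithmic factors.

For $\eta>0$, define on the whole network

$$G=(L+\eta)^{-1},\qquad g_i=G_{ii},\qquad u_m=\eta Ge_m .$$

The matrix $\eta G$ is stochastic, so $|u_m|\le1$. Let

$$T_{mm'}(\eta)=\frac1N\sum_{i\in\mathcal C}\bar e_m(x_i)\,u_{m'}(i).$$

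If $\Psi$ is the matrix whose columns are the vectors $N^{-1/2}e_m$ on $\mathcal C$, with $|m|\le M$, then $T=\eta\Psi^*G\Psi$. By rotation invariance, $\bar T=\mathbb ET$ is diagonal. We write its entries as $\vartheta U_m(\eta)$, so that $0<U_m=U_{-m}\le U_0=1$.

The appendices supply three inputs. First, on a typical network, every $f$ on $\mathcal C$ satisfies (Appendix A)

$$\operatorname{dist}(f,\operatorname{ran}\Psi)^2\prec(N/M)^\alpha\,\mathcal E(f). \tag{6}$$

Second, for $\eta=\eta_j$ and all integers $m,m'$ (Appendix B),

$$\operatorname{Var}T_{mm'}\prec s^2. \tag{7}$$

Third, for $\eta=\eta_j$ and some $c_0>0$ that depends only on $\beta$ and $\delta$ (Appendix C),

$$\frac\eta{U_m}=(\eta+\Omega_m)\left[1+O(N^{-c_0})\right],\qquad |m|\le M, \tag{8}$$

$$\frac\eta{U_{m+1}}-\frac\eta{U_m}=\Omega_{m+1}-\Omega_m+O\!\left(N^{-c_0}\frac{\Omega_n}n\right),\qquad \lfloor n/2\rfloor\le m\le2n. \tag{9}$$

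We measure fluctuations relative to the distance from resonance. Let $d$ be the diagonal matrix with entries $d_m=\min\{1,(1+||m|-n|)/n\}$, and put $\|X\|_d=\|d^{-1/2}Xd^{-1/2}\|\ge\|X\|$. Define

$$W_j=T(\eta_j)-\bar T(\eta_j),\qquad W_0=\Psi^*\Psi-\vartheta I,\qquad \xi=N^{3\nu}\Big(\varepsilon+\sum_{j=0}^K\|W_j\|_d\Big).$$

Since $(\Psi^*\Psi)_{mm'}=T_{m-m',0}$, Eq. (7) also applies to $W_0$. We bound operator norms by Hilbert–Schmidt norms and use $\sum_md_m^{-1}\prec nN^\nu$. This gives

$$\mathbb E\,\xi^2\le N^{9\nu}\varepsilon^2. \tag{10}$$

Let $\mathcal G$ be the event that the network is typical and $\xi\le N^{-\nu}$. It fails with probability $O(N^{11\nu}\varepsilon^2)$, and we work on it from now on.

Let $Q$ be the orthogonal projection onto $\ker\Psi^*$ in $\ell^2(\mathcal C)$, and let $\Phi=\Psi(\Psi^*\Psi)^{-1}$. Every vector decomposes as $f=\Phi\hat f+Qf$ with $\hat f=\Psi^*f$. By Eq. (6), $QLQ\ge\Lambda_*$ on the range of $Q$, where $\Lambda_*\succ N^{\nu\alpha}\Omega_n$. For $E<\Lambda_*$ we can therefore form the Schur complement

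$$F(E)=\Phi^*(L-E)\Phi-\Phi^*LQ\,(QLQ-E)^{-1}QL\Phi .$$

It has three standard properties:

- The number of negative eigenvalues of $F(E)$ equals the number of $\Lambda_j$ below $E$.
- If $L\psi=E\psi$, then $F(E)\hat\psi=0$.
- At negative energies, $F(-\eta)=\eta\,T(\eta)^{-1}$.

Our inputs concern negative energies, and we pass to positive ones by extrapolation. We have $\|\Phi\|\prec1$, $\|L\|\le N$ and $\Lambda_*\ge1/N$. Hence, for $|E|\le K\Omega_n$, the matrix $F(E)$ differs from its Taylor polynomial of degree $K-1$ by $\prec N^3(K\Omega_n/\Lambda_*)^K$, which is $O(N^{-10})$. Let $P_j$ be the Lagrange polynomials for the points $-\eta_1,\dots,-\eta_K$. They are bounded on $[0,2\Omega_n]$, so on this interval

$$F(E)=\sum_{j=1}^KP_j(E)\,\eta_j\,T(\eta_j)^{-1}+O(N^{-10}). \tag{11}$$

By Eq. (8), $\|\bar T^{-1}\|$ and $\|T^{-1}\|$ are at most $N^\nu$ on $\mathcal G$. We insert the identity

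$$T^{-1}=\bar T^{-1}-\bar T^{-1}W\bar T^{-1}+\bar T^{-1}WT^{-1}W\bar T^{-1}$$

into Eq. (11) and obtain

$$\frac{\vartheta}{\Omega_n}F(E)=\operatorname{diag}\big(\varphi_m(E)\big)+V(E),\qquad\|V\|_d\le\xi,\qquad\|V-V^{(1)}\|_d\le\xi^2, \tag{12}$$

where

$$\varphi_m(E)=\sum_j\frac{jP_j(E)}{U_m(\eta_j)},\qquad V^{(1)}_{mm'}(E)=-\sum_j\frac{jP_j(E)\,(W_j)_{mm'}}{\vartheta\,U_m(\eta_j)U_{m'}(\eta_j)} .$$

### C. Periodic eigenvectors

Interpolation is exact on linear functions, so Eq. (8) gives

$$\varphi_m(E)=\frac{\Omega_m-E}{\Omega_n}+O\!\left(N^{-c_0}\Big[1+\frac{\Omega_m}{\Omega_n}\Big]\right).$$

The error is a polynomial of fixed degree in $E/\Omega_n$, so its derivative in that variable obeys the same bound. Thus the nonrandom function $\varphi_n$ has a unique zero $E_n=\Omega_n[1+O(N^{-c_0})]$ in $[0,2\Omega_n]$. Moreover, Eqs. (4) and (9) give $\varphi_{m+1}-\varphi_m\asymp1/n$ for $\lfloor n/2\rfloor\le m\le2n$.

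It follows that there are constants $\tau_0,c_1>0$ such that, at $E=E_n+\tau\Omega_n/n$ with $|\tau|\le\tau_0$,

$$\varphi_{\pm n}=-[1+o(1)]\,\tau d_n,\qquad \operatorname{sgn}(|m|-n)\,\varphi_m\ge c_1d_m\quad(|m|\ne n). \tag{13}$$

If $2\xi\le|\tau|\le\tau_0$, then $|\varphi_m|>\xi d_m$ for every $m$. By Eq. (12), $F(E)$ is then invertible and has the signature of $\operatorname{diag}(\varphi_m)$. It has $2n-1$ negative eigenvalues for $\tau<0$ and $2n+1$ for $\tau>0$. Exactly two eigenvalues of $L$ therefore lie in the window $|\tau|\le\tau_0$. They are $\Lambda_{2n}$ and $\Lambda_{2n+1}$, and both have $|\tau|\le2\xi$. This proves part (a).

Let $\psi$ be either of the two eigenvectors. Split $\hat\psi$ into the part $\hat\psi_\parallel$ with $m=\pm n$ and the remainder $\hat\psi_\perp$. The rows $|m|\ne n$ of $F\hat\psi=0$ give $c_1\|d^{1/2}\hat\psi_\perp\|\le\xi\|d^{1/2}\hat\psi\|$. Since $|\hat\psi_m|\le1$ and $d_m\ge d_n=1/n$, we find

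$$\|d^{1/2}\hat\psi_\perp\|\lesssim\xi/\sqrt n,\qquad\|\hat\psi_\perp\|\lesssim\xi. \tag{14}$$

Equation (6) gives $\|Q\psi\|^2\prec N^{-\nu\alpha}$. Together with $\|W_0\|\le\xi$, this yields

$$\|\psi-\vartheta^{-1}\Psi\hat\psi_\parallel\|^2\prec\xi^2+N^{-\nu\alpha}. \tag{15}$$

As $\mathcal D_n\le2$ outside $\mathcal G$, part (b) follows.

### D. Loss of coherence

By Eq. (14), $\mathcal L_n\lesssim\xi^2$ on $\mathcal G$, and $\mathcal L_n\le1$ always. Hence $\mathbb E\mathcal L_n\lesssim N^{11\nu}\varepsilon^2$. Since $\nu$ can be arbitrarily small, this is the upper bound in part (c).

For the lower bound, consider row $n+1$ of $F(\Lambda)\hat\psi=0$. We have $|\varphi_{n+1}|\lesssim1/n$, and by Eq. (14) the contribution of $V\hat\psi_\perp$ is $O(\xi^2/n)$. Also $|\Lambda/\Omega_n-1|\lesssim N^{-c_0}+\xi$. Therefore

$$n\,\Big|\sum_{m=\pm n}V^{(1)}_{n+1,m}(\Omega_n)\,\hat\psi_m\Big|\lesssim|\hat\psi_{n+1}|+\xi^2+N^{-c_0}\xi .$$

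By Eq. (15), the two vectors $\vartheta^{-1/2}\hat\psi_\parallel$ form an orthonormal basis of $\mathbb C^2$ up to $o(1)$. Summing squares over the pair gives

$$\sqrt\vartheta\,n|X|\lesssim\sqrt{\mathcal L_n}+\xi^2+N^{-c_0}\xi,\qquad X=V^{(1)}_{n+1,n}(\Omega_n). \tag{16}$$

Appendix D shows that $|X|\succ s$ with probability $\succ1$. By Eq. (10), $\xi\le N^{5\nu}\varepsilon$ except with probability $N^{-\nu}$. When both bounds hold, the last two terms of Eq. (16) are smaller than $\varepsilon$ by a power of $N$, and so $\mathcal L_n\succ\varepsilon^2$. This completes the proof of the theorem.

Part (c) shows that the exponent $\chi$ cannot be raised. Splitting each $\psi_j$ into its projection on $e_{\pm n}$ and a remainder, and applying Eq. (7) to $\Psi^*\Psi$, gives $\mathbb E\mathcal L_n\prec\mathbb E\mathcal D_n+s^2$. Thus, for $0<\delta<\chi$,

$$\mathbb E\,\mathcal D_n\ge N^{-(3-\beta)\delta-o(1)}\qquad\text{at }n=\lfloor N^{\chi-\delta}\rfloor. \tag{17}$$

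Since $\delta$ is arbitrary, no $c>0$ makes part (b) true for all $n\le N^\chi$.

## IV. Conclusions

A single sparse small-world network supports polynomially many distinct sinusoidal Turing modes, and each can be selected without knowing the realization. The admissible number of stripes grows as $N^\chi$, with $\chi=(2-\beta)/(3-\beta)$. This exponent tends to $1/2$ as $\beta\to1$, equals $1/3$ for the homogeneous ensemble with $\beta=1.5$ simulated in Ref. [3], and vanishes as $\beta\to2$.

Three questions remain open. We have proved that polynomial accuracy is lost at $N^\chi$, but we have not described the eigenvectors beyond that point. They may keep a dominant wavelength, which is all that the statistical test of Ref. [3] requires. Our assumptions also exclude $\beta\ge2$ and $\gamma\le2\beta+1$, where large hubs may change the exponent. Finally, our results concern the selection of patterns by the linear instability, and not their nonlinear saturation.

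## Appendix A: Structure of the giant component

We use two published results.

*Local clusters* [15]. Mönch's theorem on clusters of sublinear size applies to Eq. (1), because $p_{ij}\gtrsim|x_i-x_j|^{-\beta}$ at large distances and $\beta<2$. It states that if the Poisson model percolates and $\zeta<1$, then the graph induced on an interval of length $r$ has a component with more than $r^\zeta$ nodes, with probability tending to 1 as $r\to\infty$.

*Matrix Chernoff bounds* [16]. Let $S$ be a sum of independent positive semidefinite matrices of dimension at most $N$ and norm at most $R$. If $\mathbb ES=I$, then $S\ge I/2$ except with probability $Ne^{-1/(8R)}$. In general, $\mathbb P(\|S\|\ge t)\le N2^{-t/R}$ for $t\ge6\|\mathbb ES\|$.

Fix $\zeta\in(\beta/2,1)$ and let $\ell_0$ be a large power of $\ln N$. Divide the circle into equal blocks $B$ of length $\ell_1\asymp\ell_0\ln^2N$. Call $j$ a *hub* if $w_j>\ell_1^\beta$. Let $d(j,B)$ be one plus the number of steps from the block of $j$ to $B$, and put $q_{jB}=\min\{1,w_jd(j,B)^{-\beta}\}$. By Eq. (1),

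$$p_{ij}\lesssim w_i\,q_{jB}\qquad\text{for }x_i\in B. \tag{A1}$$

A network is *typical* if it has the following properties.

(i) Every block holds $\prec1$ nodes, and $k_i\prec w_i$ for all $i$.

(ii) $\mathcal C$ is connected and contains all hubs. All other components have $\prec1$ nodes.

(iii) There are nodes $o_B\in\mathcal C$, one in each block, such that for all $f$ on $\mathcal C$,

$$\mathcal A(f):=\sum_{j\in\mathcal C}\sum_Bq_{jB}|f_j-f_{o_B}|^2\prec\mathcal E(f). \tag{A2}$$

We prove these properties for $N$ or $N-1$ nodes. Each step fails with probability smaller than every power of $N$. Property (i) follows from binomial tail bounds, since given $w_i$ the degree $k_i$ is binomial with mean $\lesssim w_i^{1/\beta}\lesssim w_i$.

*Cores.* An independent Poisson number of nodes, with mean $\lambda N$, forms a Poisson sample contained in the network. Each block contains $\gtrsim\ln^2N$ disjoint arcs of length $\ell_0$. Independently, and with probability at least $1/2$, the sample in each arc has no hub and has a connected set of $\ell_0^\zeta$ nodes. Hence every block contains such a set, which we call its *core*. We pick $o_B$ in the core. We now condition on the sample, on all coordinates and on the links inside blocks. The links between blocks remain independent.

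*Links among cores and hubs.* Let $\mathcal A_0$ be the part of $\mathcal A$ in which $j$ runs over the hubs and the nodes $o_B$. A cycle of $N_b$ sites with conductance $d^{-\beta}$ at distance $d$ has Fourier eigenvalues $\gtrsim(|m|/N_b)^\alpha$. Since $\alpha<1$, its effective resistances are bounded. The same is then true of $\mathcal A_0$.

Contract each core to $o_B$, and keep the core–core and hub–core links between different blocks. The mean conductance between two cores at distance $d$ is $\gtrsim\ell_0^{2\zeta}(\ell_1d)^{-\beta}$. Between a hub $j$ and the core of $B$ it is $\succ q_{jB}$, and it is $\gtrsim\ell_0^\zeta$ when the blocks are adjacent. The mean quadratic form is therefore $\succ\mathcal A_0$, where the term joining a hub to its own block is bounded through an adjacent block. Since $2\zeta>\beta$, the effective resistances of the mean form are at most $\ln^{-2}N$ if $\ell_0$ is a large enough power of $\ln N$.

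After normalization by the mean Laplacian, the norm of the matrix of one link is the effective resistance across it. The lower Chernoff bound thus shows that the contracted form is at least half its mean. In particular, all cores and hubs lie in one component. Cores are connected, and have $\prec1$ nodes, each of degree $\prec1$. Undoing the contraction therefore gives $\mathcal A_0\prec\mathcal E$.

Next let $\pi(i)=i$ for hubs, and $\pi(i)=o_B$ for the other nodes of $B$. Let $\mathcal T(f)$ be the sum of $|f_{\pi(i)}-f_{\pi(j)}|^2$ over the links that do not join two hubs. Links inside blocks contribute $\prec\mathcal A_0$ by (i). The other links have total mean $\prec\mathcal A_0$ by Eq. (A1), and each contributes $\lesssim\mathcal A_0$. The upper Chernoff bound gives $\mathcal T\prec\mathcal A_0$.

*Remaining nodes.* The graph on the nodes outside cores and hubs has maximum degree $k_*\prec1$. Let $b=\lceil\ell_1^\beta\ln^2N\rceil$. Each of its components with at least $b$ nodes splits into connected pieces of sizes between $b$ and $(k_*+1)b$. To see this, repeatedly cut a minimal rooted subtree with at least $b$ nodes from a spanning tree, and attach the remainder to an adjacent piece.

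Each node of a piece is linked to the core of the next block with probability $\gtrsim\ell_1^{-\beta}$. These links are independent of each other and of the partition, so every piece has one. A component with fewer than $b$ nodes either has a link to a core or a hub, in which case we also call it a piece, or is a component of the whole network. This proves (ii).

Along a path inside a piece and through its exit link, the increments of $f-f\circ\pi$ are controlled by terms of $\mathcal E$ and $\mathcal T$. At the end of the path, $f-f\circ\pi$ vanishes or is controlled by the energy inside a core. Each term is used $\prec1$ times, so

$$\sum_{i\in\mathcal C}|f_i-f_{\pi(i)}|^2\prec\mathcal E(f)+\mathcal T(f)\prec\mathcal E(f).$$

Since $\mathcal A(f)\prec\mathcal A_0(f)+\sum_{i\in\mathcal C}|f_i-f_{\pi(i)}|^2$, this proves (iii).

*Consequences.* The effective resistances of $\mathcal A$ are bounded. Thus $|f_i-f_j|^2\prec\mathcal E(f)$ on $\mathcal C$. For $\eta\ge1/N$, $f$ on $\mathcal C$ and $i\in\mathcal C$, it follows that

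$$\|f\|_\infty^2\prec\mathcal E(f)+\eta\|f\|^2,\qquad g_i\prec1,\qquad g_i^*\prec1. \tag{A3}$$

In particular $c_N\succ1$, while $c_N\le\mathbb Ew^2$ by the Cauchy–Schwarz inequality.

Let $\tilde f(y)=f_{o_B}$ for $y\in B$, and let $\rho(x,y)\lesssim r^\alpha(1+|x-y|)^{-\beta}$ be a probability density in $y$. Jensen's inequality and Eq. (A2) give

$$\sum_{j\in\mathcal C}\Big|f_j-\int\rho(x_j,y)\tilde f(y)\,dy\Big|^2\prec r^\alpha\mathcal E(f). \tag{A4}$$

The Fejér kernel of degree $M$ is $\lesssim\min\{1/r,\,r/|x-y|^2\}$ with $r=N/(M+1)$, so it is admissible for every $0\le M<N$. This proves Eq. (6). By the min–max principle it also gives

$$\Lambda_j\succ(j/N)^\alpha\qquad(j\ge2). \tag{A5}$$

## Appendix B: Fluctuations

Let $1/N\le\eta\le1$ and $t\ge0$. Let $h_i=h(x_i,w_i)$ for a fixed function with $|h_i|\lesssim w_i$, and let $\iota$ be the indicator of $\mathcal C$ or of its complement. We prove that

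$$\Sigma=\sum_ih_i\,\iota_i\,e^{-tg_i}u_m(i)\quad\text{satisfies}\quad\operatorname{Var}\Sigma\prec\frac{1+N\,\mathbb E|h_1|^2}{\eta}+t^2N\sqrt{\frac N\eta}. \tag{B1}$$

Equation (7) is the case in which $t=0$ and $h$ is a plane wave.

Group the coordinates of each node with the random variables that decide its links to nodes of lower index. These groups are independent. The Efron–Stein inequality [17] and exchangeability give $\operatorname{Var}\Sigma\le N\,\mathbb E|\Sigma-\Sigma^\circ|^2$, where $\circ$ refers to the network with node 1 deleted. We may assume that both networks are typical. Write $\mathbb E_1$ for the average over the position and links of node 1, given $w_1$ and the rest of the network.

*The cost of inserting a node.* Regard node 1 as isolated in $G^\circ$. Then $H=G^\circ-G$ satisfies $0\le H\le G^\circ$ and has rank at most $k_1$. Let $\mathcal E^\circ_\eta=\mathcal E^\circ+\eta\|\cdot\|^2$. Completing the square gives $\langle f,Hf\rangle=\mathcal I(G^\circ f)$, where

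$$\mathcal I(f)=\min_v\Big[\sum_ja_{1j}|v_1-v_j|^2+\mathcal E_\eta^\circ(v-f)\Big].$$

The choice $v=f$ shows that $\mathcal I(\eta G^\circ e_m)\le4k_1\prec w_1$.

Let $\mathcal Z$ consist of node 1 and the small components adjacent to it. Suppose that $f$ is supported on $\mathcal C^\circ$ and does not depend on node 1. For $x_1\in B$, take $v=f_{o_B}$ on $\mathcal Z$ and $v=f$ elsewhere. Then

$$\mathcal I(f)\le\sum_{j\in\mathcal C^\circ}a_{1j}|f_j-f_{o_B}|^2+\eta|\mathcal Z||f_{o_B}|^2 .$$

Small components contain no hubs, so by Eq. (A1) the mean of $|\mathcal Z|$ at any given $x_1$ is $\prec w_1$. Averaging over $x_1$ and using Eqs. (A1) and (A2), we obtain

$$\mathbb E_1\,\mathcal I(f)\prec\frac{w_1}N\,\mathcal E_\eta^\circ(f). \tag{B2}$$

*The change in $\Sigma$.* Terms outside $\mathcal C^\circ\cup\mathcal Z$ do not change. With $f_i=\bar h_ie^{-tg_i^\circ}\mathbf 1_{\mathcal C^\circ}(i)$, we have

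$$|\Sigma-\Sigma^\circ|\lesssim\sum_{i\in\mathcal Z}|h_i|+\eta|\langle f,He_m\rangle|+t\,\Theta,\qquad\Theta=\sum_{i\in\mathcal C^\circ}w_iH_{ii}.$$

For the first term, $|\mathcal Z|\prec w_1$, and each node $i\neq1$ belongs to $\mathcal Z$ with conditional probability $\prec w_1/N$. By the Cauchy–Schwarz inequality and $\mathbb Ew^2<\infty$, its mean square is $\prec\mathbb E|h_1|^2$.

The square of the second term is at most $\mathcal I(G^\circ f)\,\mathcal I(\eta G^\circ e_m)\prec w_1\mathcal I(G^\circ f)$. Since $\mathcal E^\circ_\eta(G^\circ f)\le\|f\|^2/\eta$, Eq. (B2) bounds its mean by $\prec\mathbb E|h_1|^2/\eta$.

For the third term, let $\|w\|^2=\sum_{i\ne1}w_i^2$. By Eq. (A3), every $v$ on $\mathcal C^\circ$ satisfies

$$\sum_iw_i|v_i|^2\le\|w\|\,\|v\|_\infty\|v\|\prec\|w\|\,\eta^{-1/2}\,\mathcal E_\eta^\circ(v).$$

Since $H\le G^\circ$ has rank $\prec w_1$, it follows that $\Theta\prec w_1\|w\|\eta^{-1/2}$. On the other hand, Eq. (B2) applied to the columns of $G^\circ$ gives

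$$\mathbb E_1\Theta\prec\frac{w_1}N\sum_{i\in\mathcal C^\circ}w_ig_i^\circ\prec\frac{w_1\|w\|}{\sqrt N}.$$

Multiplying the two bounds and averaging gives $\mathbb E\Theta^2\prec\sqrt{N/\eta}$. This proves Eq. (B1).

## Appendix C: Dispersion relation

Throughout, $\eta$ is one of the $\eta_j$. The letter $c$ denotes positive exponents that depend only on $\beta$ and $\delta$, once $\nu$ is small. Note that $\ell\ge\sqrt N$.

*Bare level spacing.* From Eq. (2),

$$N^\alpha(\bar\Lambda_{m+1}-\bar\Lambda_m)=4\int_0^{1/2}y^{-\alpha}\,\frac{\sin\pi y}{y}\,\sin[(2m+1)\pi y]\,dy .$$

The half-waves of the last factor give alternating contributions of decreasing size. The first is $\asymp(m+1)^{\alpha-1}$, and the second is at most $2^{-\alpha}$ times the first. This proves Eq. (4).

*Local quantities.* We claim that, for $|m|\le M$ and with all variables evaluated at node 1,

$$\mathbb E\big[\mathbf 1_{\mathcal C}|u_m-U_me_m|^2\big]\le N^{-c},\qquad\mathbb E\big[\mathbf 1_{\mathcal C}\min\{1,|g-g^*|\}\big]\le N^{-c}. \tag{C1}$$

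Divide the circle into arcs of length $r\asymp\ell^{(1+\alpha)/2}$, and put $v=\bar e_mu_m-U_m$ on $\mathcal C$. The sum of $v$ over an arc has mean zero by rotation invariance. Its variance is $\prec r/\eta$, by Eq. (B1) applied to $u_m$ and to $u_0=1$. Each arc holds $\succ r$ nodes of $\mathcal C$, so the arc averages of $v$ contribute $\prec1/(r\eta)$ to the first mean in Eq. (C1).

For the deviations from these averages we use Eq. (A4), with $\rho(x,\cdot)$ uniform on the arc of $x$, and $\mathcal E(u_m)\le\eta N$. Including the variation of $e_m$ along an arc, they contribute $\prec r^\alpha\eta+(rM/N)^2$. All three terms are polynomially small.

For the second claim, the spectral decomposition and Eq. (A5) give

$$\sum_{i\in\mathcal C}|g_i-g_i^*|\le\frac1\eta+\sum_{j\ge2}\frac{\eta}{\Lambda_j(\Lambda_j+\eta)}\le\frac1\eta+\sum_{j\ge2}\frac{\eta^{1-\alpha}}{\Lambda_j^{2-\alpha}}\prec\frac1\eta+N\eta^{1-\alpha},$$

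because $\alpha(2-\alpha)<1$. Dividing by $N$ proves Eq. (C1).

*An exact identity.* Let $0\le m<m'\le M$ and $\Delta=m'-m$. Write $u=u_m$ and $u'=u_{m'}$, and regard $e_\Delta$ as a multiplication operator. From $Ge_\Delta-e_\Delta G=G(e_\Delta L-Le_\Delta)G$ we obtain

$$\eta\vartheta(U_m-U_{m'})=\frac1N\,\mathbb E\sum_{i,j\in\mathcal C}a_{ij}\,[e_\Delta(x_i)-e_\Delta(x_j)]\,\bar u'_iu_j. \tag{C2}$$

Each link enters through the determinant $\bar u'_iu_j-\bar u'_ju_i$. Let $R_{ij}=g_i+g_j-2G_{ij}$. By the Sherman–Morrison formula, inserting an absent link $ij$ acts on $(u_i,u_j)$ and on $(u'_i,u'_j)$ by the same real $2\times2$ matrix. Its determinant is $1/(1+R_{ij})$.

Averaging over $a_{ij}$ therefore replaces $a_{ij}$ by $p_{ij}/(1+R_{ij})$, exactly, with $u$, $u'$ and $R$ computed without the link. A pair is counted if it belongs to $\mathcal C$ once the link is inserted.

*Factorization.* Let $z_0=\ell\varepsilon=(N\ell^\alpha)^{1/2}$ and $J(z)=\max\{|z|,z_0\}^{-\beta}$. Both $1/\eta$ and $\sqrt{N/\eta}$ are $\prec z_0$. We make three replacements, using $|u|,|u'|\le1$ and $|e_\Delta(x)-e_\Delta(y)|\lesssim\Delta|x-y|/N$. Their errors are given in units of $\Delta/N$.

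1. Replace $p_{ij}$ by $w_iw_jJ(x_i-x_j)$. The error is $\lesssim\int_0^{z_0}z^{1-\beta}dz+\int_{z_0}^\infty z^{1-2\beta}dz\lesssim z_0^{1-\alpha}$.
2. Compute all quantities in the actual network. This matters only when $a_{ij}=1$, and the error is $\lesssim\int J(z)|z|^{1-\beta}dz\lesssim1$. On a typical network the pair is now counted with the factor $1-\iota_i\iota_j$, where $\iota=1-\mathbf 1_{\mathcal C}$.
3. Replace $R_{ij}$ by $g_i+g_j$. This changes $1/(1+R_{ij})$ by at most $2G_{ij}$. The error is $\lesssim z_0^{-\alpha}\,\mathbb E\langle w,Gw\rangle/N\lesssim z_0^{-\alpha}/\eta\prec z_0^{1-\alpha}$.

We now write $(1+g_i+g_j)^{-1}=\int_0^\infty e^{-t}e^{-tg_i}e^{-tg_j}dt$. Let $A_i=w_ie^{-tg_i}u_i$ and $\hat A(q)=\sum_i\bar e_q(x_i)A_i$, and define $A'$ from $u'$ in the same way. With $\hat J(q)=\int J\bar e_q\,dz$, the right side of Eq. (C2) has become

$$\int_0^\infty\frac{e^{-t}\,dt}{N^2}\sum_{q\in\mathbb Z}\big[\hat J(q)-\hat J(q+\Delta)\big]\,\mathbb E\Big[\overline{\hat A'(q+\Delta)}\,\hat A(q)\Big], \tag{C3}$$

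minus the same expression for $\iota A$ and $\iota A'$.

The coefficients satisfy

$$\sum_q|\hat J(q)-\hat J(q+\Delta)|\lesssim\Delta\,z_0^{-\alpha}. \tag{C4}$$

It suffices to check this for $\Delta=1$. Split $J(1-\bar e_1)$ by a smooth partition of unity into dyadic scales $r\ge z_0$. The piece $f$ at scale $r$ has support of length $\lesssim r$, and $|f|+r|f'|\lesssim r^{-\alpha}/N$. The Cauchy–Schwarz inequality and Parseval's identity give

$$\sum_q|\hat f(q)|\lesssim Nr^{-1/2}\big(\|f\|_2+r\|f'\|_2\big)\lesssim r^{-\alpha}.$$

Summing over the scales proves Eq. (C4).

By Eq. (B1), every Fourier coefficient in Eq. (C3) has variance $\prec(1+t^2)Nz_0$. By Eq. (C4), replacing the mean of each product by the product of the means therefore costs $\prec(\Delta/N)z_0^{1-\alpha}$. All errors so far are thus

$$\prec\frac\Delta N z_0^{1-\alpha}=\varepsilon^{1-\alpha}\,\frac{\Delta\,\ell^{-\alpha}}n .$$

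*The main term.* By rotation invariance, only $q=m$ survives in the product of the means. By Eq. (C1) and $\mathbb Ew^2<\infty$, the nodes of $\mathcal C$ contribute

$$U_m\,\mathbb E[w\mathbf 1_{\mathcal C}e^{-tg^*}]+O\big((1+t)N^{-c}\big)$$

to $\mathbb E\hat A(m)/N$, and similarly for $A'$. Outside $\mathcal C$ we have $g_i\succ1/\eta$, so those nodes contribute $\prec\eta$ after integration over $t$. Furthermore,

$$\int_0^\infty e^{-t}\big(\mathbb E[w\mathbf 1_{\mathcal C}e^{-tg^*}]\big)^2dt=\vartheta c_N,\qquad \hat J(m)-\hat J(m')=\bar\Lambda_{m'}-\bar\Lambda_m+O\Big(\frac\Delta Nz_0^{1-\alpha}\Big).$$

Since $\vartheta,c_N\succ1$, we conclude that

$$\eta(U_m-U_{m'})=\big[U_mU_{m'}+O(N^{-c})\big](\Omega_{m'}-\Omega_m)+O\big(N^{-c}\Delta\,\Omega_n/n\big). \tag{C5}$$

For $m=0$ this reads $U_{m'}(\eta+\Omega_{m'})=\eta[1+O(N^{\nu-c})]$, which is Eq. (8) with $c_0=c/2$. In particular $U_m\asymp1$ for $m\le2n+1$. Taking $\Delta=1$ in Eq. (C5), dividing by $U_mU_{m+1}$ and using Eq. (4) gives Eq. (9).

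## Appendix D: The scattering amplitude

We show that $X$ in Eq. (16) satisfies $|X|\succ s$ with probability $\succ1$, by correlating it with a linear statistic of the links. Write $\nabla f=f_i-f_j$, and put

$$Y=\sum_{i<j}(a_{ij}-p_{ij})\,y_{ij},\qquad y_{ij}=\overline{\nabla e_{n+1}}\,\nabla e_n\;\mathbf 1\{\ell/8\le|x_i-x_j|\le\ell/4\}.$$

On its support, $|y_{ij}|\asymp1$. Given the coordinates, the terms of $Y$ are independent, bounded and centered. Their total variance is $\lesssim\ell^{-\beta}\sum w_iw_j$, where the sum runs over $\prec N\ell$ pairs. Since $\mathbb Ew^2<\infty$, we get $\|Y\|_4\prec1/s$, where $\|\cdot\|_p$ now denotes the $L^p$ norm over the ensemble. Equation (7) gives $\|X\|_2\prec s$.

Let $T=T_{n+1,n}(\eta)$, and let $T^{ij}$ be its value after the link $ij$ is inserted. Conditioning on everything except $a_{ij}$ gives the identity

$$\mathbb E[T\bar Y]=\sum_{i<j}\mathbb E\big[p_{ij}(1-a_{ij})\,\bar y_{ij}\,(T^{ij}-T)\big]. \tag{D1}$$

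For an absent link with both ends in $\mathcal C$, the Sherman–Morrison formula gives

$$T^{ij}-T=-\frac{\overline{\nabla u_{n+1}}\,\nabla u_n}{N\eta\,(1+R_{ij})}.$$

If only one end is in $\mathcal C$, then $R_{ij}\succ1/\eta$ and $\prec1$ nodes join $\mathcal C$, so $|T^{ij}-T|\prec1/N$. If neither end is in $\mathcal C$, nothing changes. These pairs contribute $\prec\ell^{-\alpha}$ to Eq. (D1).

For the pairs in $\mathcal C$, dropping the factor $1-a_{ij}$ costs $\prec\ell^{-\beta}$. Replacing $R_{ij}$ by $g_i+g_j$ costs $\prec1/(\ell\eta)$, as in Appendix C. Replacing $u_m$ by $U_me_m$ and $g$ by $g^*$ costs $O(N^{-c})$, by Eq. (C1) and the Cauchy–Schwarz inequality. Hence

$$\mathbb E[T\bar Y]=-\frac{U_nU_{n+1}}{N\eta}\,Z+O(N^{-c}),\qquad Z=\mathbb E\sum_{\substack{i<j\\ i,j\in\mathcal C}}\frac{p_{ij}|y_{ij}|^2}{1+g_i^*+g_j^*}.$$

The number $Z$ does not depend on $\eta$. Every block meets $\mathcal C$ and $g^*\prec1$, so $Z\succ N\ell^{-\alpha}$. Inserting this into the definition of $V^{(1)}$, and using $\mathbb EY=0$ and $\sum_jP_j=1$, we find

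$$|\mathbb E[X\bar Y]|=\frac{Z}{\vartheta N\Omega_n}+O(N^{-c})\succ1 .$$

For any $\tau>0$, Hölder's inequality gives

$$|\mathbb E[X\bar Y]|\le\tau s\,\|Y\|_1+\|X\|_2\,\|Y\|_4\,\mathbb P(|X|>\tau s)^{1/4}.$$

Taking $\tau=(\ln N)^{-C}$ with $C$ large yields $\mathbb P(|X|>\tau s)\succ1$, as claimed.
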